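\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\cls}{\mathcal{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Doubly commuting submodules: a short proof]{A short proof of the
Beurling-Lax-Halmos theorem for doubly commuting submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note gives a short proof of the theorem of Sarkar, Sasane and Wick
that the doubly commuting submodules of a vector-valued Hardy module over
the polydisc are the ranges of inner functions. Double commutativity is
used once, to project a Cauchy kernel onto the submodule. The resulting
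formula shows that point evaluation on the wandering subspace is
contractive, and this already forces it to be inner. No Wold
decomposition, commutant theorem or computation of Fourier coefficients
is needed.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Result}

Beurling \cite{B} proved that every nonzero shift-invariant subspace of
the Hardy space of the unit disc $\D$ is generated by an inner function.
The same is true for vector-valued functions, by work of Lax \cite{L} in
finite dimensions and of Halmos \cite{H} in general.

\begin{thm}[Beurling-Lax-Halmos]\label{BLH}
The nonzero closed $M_z$-invariant subspaces of $H^2_{E_*}(\D)$ are
exactly the spaces $\Theta H^2_E(\D)$, where $E$ is a nonzero Hilbert
space and $\Theta\in H^\infty_{E\to E_*}(\D)$ is inner.
\end{thm}

Here and below $E$ and $E_*$ are complex Hilbert spaces. The Hardy space
$H^2_E(\D^n)$ consists of the power series
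$h(z)=\sum_{\alpha\in\mathbb{N}^n}a_\alpha z^\alpha$ with $a_\alpha\in E$
and $\|h\|^2=\sum\|a_\alpha\|^2<\infty$. We write $h(\zeta)$ for the
radial limit of $h$ at a point $\zeta$ of the torus $\T^n$. The bounded
holomorphic functions $\Theta:\D^n\to\mathcal{L}(E,E_*)$ form the space
$H^\infty_{E\to E_*}(\D^n)$, and $M_\Theta$ is the bounded operator
$h\mapsto\Theta h$. Such a function is \emph{inner} if its boundary values
are isometric, in the sense that for each $w\in E$,
\begin{equation}\label{inner}
\|(\Theta w)(\zeta)\|=\|w\|\quad\text{for almost every }\zeta\in\T^n.
\end{equation}
For separable $E$ this is the usual requirement that
$\Theta(\zeta)^*\Theta(\zeta)=I_E$ almost everywhere; see fact (c) in
Section~\ref{s1}.

Theorem~\ref{BLH} becomes false when $\D$ is replaced by $\D^n$ with
$n>1$ (see \cite{R}). The invariant subspaces for which it survives are
singled out by the following condition.

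\begin{defin}
A \emph{submodule} of $H^2_{E_*}(\D^n)$ is a closed subspace $\cls$ with
$z_i\cls\subseteq\cls$ for $i=1,\dots,n$. It is \emph{doubly commuting} if
the commuting isometries $R_i=M_{z_i}|_\cls$ on $\cls$ satisfy
\[
R_i^*R_j=R_jR_i^*\qquad(i\ne j).
\]
\end{defin}

The purpose of this note is to give a simpler proof of the main theorem
of \cite{SSW}.

\begin{thm}[Sarkar-Sasane-Wick]\label{main}
For a nonzero closed subspace $\cls$ of $H^2_{E_*}(\D^n)$, the following
are equivalent:
\begin{itemize}
\item[(i)] $\cls$ is a doubly commuting submodule.
\item[(ii)] $\cls=\Theta H^2_E(\D^n)$, where $E$ is a Hilbert space that
embeds isometrically in $E_*$ and $\Theta\in H^\infty_{E\to E_*}(\D^n)$ is
inner.
\end{itemize}
\end{thm}

The scalar case is due to Mandrekar \cite{M} for $n=2$ and to Seto
\cite{Se} for all $n$; both use the Wold decomposition of
S{\l}oci\'nski \cite{Sl}. The proof in \cite{SSW} starts from the wandering
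subspace $E=\bigcap_i(\cls\ominus z_i\cls)$. It obtains
$\cls=\bigoplus_\alpha z^\alpha E$ by an induction with one Wold
decomposition for each variable, and then gets $\Theta$ from the
description of the operators that intertwine the shifts. For extensions
to noncommuting variables and to infinitely many variables, see Popescu
\cite{P} and Dan and Guo \cite{DG}.

The work closest to this note is that of Bergqvist \cite{Be}, who gave two
proofs of the scalar case that avoid the Wold decomposition. They are
written for $n=2$, with the remark that they extend to all $n$. Both
establish innerness as Mandrekar did, by computing Fourier coefficients on
the torus. The first proof shows in this way that $E$ is at most
one-dimensional. It then follows an idea of Karaev \cite{K}, and finishes
by identifying the reproducing kernel of $E$ with that of $\cls$ divided
by the Cauchy kernel. This quotient is the core function of Guo and Yang
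\cite{GY}. Factoring such quotients is also the method behind the Beurling
theorems of \cite{MT} and \cite{CHS}.

Lemma~\ref{kernel} below is the vector-valued form of Bergqvist's kernel
identity, and $\Theta$ is the same function as in \cite{SSW}, namely
$\Theta(z)w=w(z)$ for $w\in E$. The simplification is that \emph{the
kernel identity makes the other steps unnecessary}. On the diagonal it
gives
\[
\sup_{z\in\D^n}\|w(z)\|\le\|w\|_{H^2_{E_*}(\D^n)}\qquad(w\in E),
\]
and a function that is bounded by its own $L^2$ norm has constant norm
almost everywhere. So one formula shows that $\Theta$ is bounded, that it
is inner, and that its range is $\cls$. We never have to check that the
spaces $z^\alpha E$ are mutually orthogonal, which is the content of the
Fourier computation. The argument is the same for every $n$, and it proves
Theorem~\ref{BLH} rather than using it.

\begin{rem}
In \cite{SSW} inner functions are defined by
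$\Theta(\zeta)^*\Theta(\zeta)=I_E$ almost everywhere, and separability is
not discussed. For separable $E_*$, Theorem~\ref{main} is exactly the
statement given there. We prove it for nonseparable $E_*$ as well. In that
case the null set in \eqref{inner} has to be allowed to depend on $w$,
since otherwise even Theorem~\ref{BLH} is false
(Proposition~\ref{nonsep}).
\end{rem}

\begin{exa}
Let $\cls=z_1H^2(\D^2)\oplus z_2H^2(\D^2)\subset H^2_{\C^2}(\D^2)$. The
wandering subspace $E$ has the orthonormal basis $(z_1,0)$, $(0,z_2)$, in
which evaluation at $z$ is the matrix
\[
\Theta(z)=\begin{bmatrix}z_1&0\\0&z_2\end{bmatrix}.
\]
Note that $E$ contains no nonzero constant. So the embedding in (ii)
cannot in general be the inclusion of $E$ in the constant functions that
is displayed in the proof in the arXiv version of \cite{SSW}. We use a
boundary value of $\Theta$ instead.
\end{exa}

Section~\ref{s1} contains the whole proof of Theorem~\ref{main}.
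Section~\ref{s2} only serves to justify the reading \eqref{inner} of the
word ``inner'' for nonseparable spaces.

\section{The Beurling-Lax-Halmos Theorem from One Kernel Identity}
\label{s1}

We first recall three standard facts about Hardy spaces. None of them
involves submodules. Inner products are linear in the first variable.

\smallskip

(a) For $\lambda\in\D^n$ let
$k_\lambda(z)=\prod_{j=1}^n(1-\bar\lambda_jz_j)^{-1}$ be the Cauchy
kernel. Expanding it in a power series gives
\[
\langle h,k_\lambda\eta\rangle=\langle h(\lambda),\eta\rangle
\qquad(h\in H^2_{E_*}(\D^n),\ \eta\in E_*).
\]
Hence the functions $k_\lambda\eta$ span a dense subspace,
$\|k_\lambda\eta\|^2=k_\lambda(\lambda)\|\eta\|^2$, and
$M_\Theta^*(k_\lambda\eta)=k_\lambda\,\Theta(\lambda)^*\eta$ for every
$\Theta\in H^\infty_{E\to E_*}(\D^n)$.

\smallskip

(b) (Fatou's theorem.) If $h\in H^2_E(\D^n)$, then
$h(\zeta)=\lim_{r\uparrow1}h(r\zeta)$ exists in norm for almost every
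$\zeta\in\T^n$, and
\[
\|h\|^2=\int_{\T^n}\|h(\zeta)\|^2\,dm(\zeta),
\]
where $m$ is normalized Lebesgue measure. For $n=1$ see
\cite[Chapter~V]{NF}. The general case follows from Fubini's theorem
applied to the slices $u\mapsto h(u\zeta)$, as in \cite[Chapter~3]{R}.
The space $E$ is arbitrary, because $h$ takes its values in the separable
closed span of its Taylor coefficients.

\smallskip

(c) Let $\Theta$ be inner. If $E$ is separable, then for almost every
$\zeta$ the operators $\Theta(r\zeta)$ converge strongly to an isometry
$\Theta(\zeta):E\to E_*$. Indeed, off a single null set the limits in
\eqref{inner} exist and have norm $\|w\|$ for all $w$ in a countable dense
set, and this extends to all $w$ since $\Theta$ is bounded. By (b) it
follows that $\|\Theta h\|=\|h\|$ for $h\in H^2_E(\D^n)$. As each $h$ takes
values in a separable subspace, $M_\Theta$ is an isometry for arbitrary
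$E$.

\smallskip

Now let $\cls$ be a submodule of $H^2_{E_*}(\D^n)$, with orthogonal
projection $P_\cls$. Put
\begin{equation}\label{def}
E=\bigcap_{i=1}^n\ker R_i^*=\bigcap_{i=1}^n(\cls\ominus z_i\cls),
\qquad \Theta(z)w=w(z)\quad(w\in E),
\end{equation}
where $E$ carries the norm of $H^2_{E_*}(\D^n)$. The map $C_\alpha$ that
sends $w\in E$ to its $\alpha$-th Taylor coefficient is a contraction, so
$\Theta(z)=\sum_\alpha z^\alpha C_\alpha$ is a holomorphic
$\mathcal{L}(E,E_*)$-valued function on $\D^n$.

\begin{lem}\label{kernel}
If $\cls$ is doubly commuting, then for all $z,\lambda\in\D^n$ and
$\eta\in E_*$,
\begin{equation}\label{key}
\big(P_\cls(k_\lambda\eta)\big)(z)
=k_\lambda(z)\,\Theta(z)\Theta(\lambda)^*\eta .
\end{equation}
\end{lem}

\begin{proof}
Let
\[
f=P_\cls(k_\lambda\eta),\qquad
g=f/k_\lambda=\prod_{j=1}^n(I-\bar\lambda_jR_j)f\in\cls .
\]
For $h\in\cls$ we have $\langle h,f\rangle=\langle h(\lambda),\eta\rangle$,
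and replacing $h$ by $z_ih$ shows that $R_i^*f=\bar\lambda_if$. Since
$R_i^*$ commutes with $R_j$ for $j\neq i$, and $R_i^*R_i=I$,
\[
R_i^*g=\Big(\prod_{j\ne i}(I-\bar\lambda_jR_j)\Big)
(R_i^*-\bar\lambda_iI)f=0 .
\]
Thus $g\in E$. Expanding the product that defines $g$ shows that $g-f$
lies in $z_1\cls+\dots+z_n\cls$, which is orthogonal to $E$. Therefore
\[
\langle w,g\rangle=\langle w,f\rangle=\langle w(\lambda),\eta\rangle
=\langle\Theta(\lambda)w,\eta\rangle\qquad(w\in E),
\]
that is, $g=\Theta(\lambda)^*\eta$. Now
$f(z)=k_\lambda(z)g(z)=k_\lambda(z)\Theta(z)g$ is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) $\Rightarrow$ (ii): Take $E$ and $\Theta$ from \eqref{def}. Setting
$z=\lambda$ in \eqref{key} and pairing with $\eta$, we get
\[
k_\lambda(\lambda)\|\Theta(\lambda)^*\eta\|^2
=\langle P_\cls(k_\lambda\eta),k_\lambda\eta\rangle
\le\|k_\lambda\eta\|^2=k_\lambda(\lambda)\|\eta\|^2 .
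\]
Hence $\|\Theta(\lambda)\|\le1$ for all $\lambda\in\D^n$. So for $w\in E$
the function $\|w\|^2-\|w(\zeta)\|^2$ is nonnegative almost everywhere on
$\T^n$. Its integral is zero by (b), so it vanishes almost everywhere.
This is \eqref{inner}, and $\Theta$ is inner.

By \eqref{key} and (a), the bounded operators $P_\cls$ and
$M_\Theta M_\Theta^*$ agree on every $k_\lambda\eta$, so they are equal.
Since $M_\Theta$ is an isometry, $M_\Theta M_\Theta^*$ is the projection
onto its range. Thus $\cls=\Theta H^2_E(\D^n)$.

If $E_*$ is separable, then so is $E\subseteq H^2_{E_*}(\D^n)$, and by (c)
almost any $\Theta(\zeta)$ embeds $E$ isometrically in $E_*$. Otherwise an
embedding exists because the Hilbert dimensions satisfy
$\dim E\le\dim H^2_{E_*}(\D^n)=\aleph_0\cdot\dim E_*=\dim E_*$.

\medskip

\noindent (ii) $\Rightarrow$ (i): The space $\cls=\Theta H^2_E(\D^n)$ is
invariant under each $M_{z_i}$, and by (c) the operator $M_\Theta$ is a
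unitary from $H^2_E(\D^n)$ onto $\cls$ that carries $M_{z_i}$ to $R_i$. So
it suffices that $M_{z_i}^*M_{z_j}=M_{z_j}M_{z_i}^*$ on $H^2_E(\D^n)$ for
$i\ne j$. For $a\in E$, both sides send $z^\alpha a$ to
$(z_j/z_i)z^\alpha a$ if $\alpha_i\ge1$, and to $0$ if $\alpha_i=0$.
\end{proof}

\section{Inner Functions for Nonseparable Spaces}
\label{s2}

Without separability, one cannot ask in Theorem~\ref{main} for a null set
in \eqref{inner} that is independent of $w$.

\begin{prop}\label{nonsep}
Let $n\ge1$, and let $E_*$ have an orthonormal basis $(e_t)_{t\in\T}$
indexed by the circle. There is a doubly commuting submodule $\cls$ of
$H^2_{E_*}(\D^n)$ such that no inner function $\Theta$ with
$\cls=\Theta H^2_E(\D^n)$ has an isometric radial limit at any point of
$\T^n$.
\end{prop}

\begin{proof}
Consider the scalar inner functions
$\theta_t(z)=\exp\frac{z_1+t}{z_1-t}$ and put
\[
\cls=\bigoplus_{t\in\T}\theta_tH^2(\D^n)\,e_t .
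\]
This is an orthogonal sum of doubly commuting submodules, so it is doubly
commuting. Suppose that $\cls=\Theta H^2_E(\D^n)$ with $\Theta$ inner. The
unit vector $\theta_te_t\in\cls$ is orthogonal to every $z_i\cls$. Its
preimage under the isometry $M_\Theta$ is therefore orthogonal to every
$z_iH^2_E(\D^n)$, and so is a constant unit vector $w_t\in E$. Given
$\zeta\in\T^n$, take $t=\zeta_1$. Then
\[
\|\Theta(r\zeta)w_t\|=|\theta_t(r\zeta)|=\exp\frac{r+1}{r-1}
\longrightarrow0\qquad(r\uparrow1),
\]
so a radial limit of $\Theta$ at $\zeta$, if it exists, annihilates $w_t$.
\end{proof}

\end{document}
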